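\documentclass[10pt]{amsart}
\usepackage{amssymb}
\newtheorem*{result}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\pl}{{+}}
\newcommand{\mi}{{-}}

\begin{document}
\title{Singular loci of $K$-orbit closures in the flag variety for $U(p,q)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We determine the irreducible components of the singular locus of every
$GL_p\times GL_q$-orbit closure in the flag variety of $GL_{p+q}$. The
singularity along each component is the cone over $\PP^a\times\PP^b$, over
$\PP^1\times\PP^a\times\PP^b$, or over an even-dimensional quadric. It follows
that the singular and rationally singular loci coincide, as conjectured by Woo,
Wyser and Yong.
\end{abstract}
\maketitle

\section{Introduction}
Let $G=GL(p+q,\C)$, with Borel subgroup $B$ and symmetric subgroup
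$K=GL(p,\C)\times GL(q,\C)$. The singularities of $K$-orbit closures in $G/B$
control the characters of $U(p,q)$ \cite{LV}. McGovern \cite{Mc} showed that such
a closure is smooth exactly when it is rationally smooth, and exactly when its
clan avoids eight patterns. This leaves open where, and how, the remaining
closures are singular. Woo and Wyser \cite{WW} found the singular locus for clans
avoiding $1212$, whose orbit closures are Richardson varieties. Woo, Wyser and
Yong conjectured that the singular and rationally singular loci always agree
\cite[Conjecture 7.5]{WWY}, and the determination of the singular locus is posed
in \cite[Problem 9.14]{WY}. For Schubert varieties of type $A$ the components
were found in \cite{BW,Co,KLR,Ma1}, and the generic singularities in
\cite{Co,Ma2}.

Here we treat all clans. We attach a graph to any two comparable clans, and show
that the smaller clan indexes a component of the singular locus of the larger
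exactly when this graph has one of three forms. The graph also determines the
transversal singularity. Two of the three families of singularities are familiar
from Schubert varieties; the cones over products of three projective spaces are
not generic singularities of any Schubert variety of type $A$. We deduce the
conjecture of \cite{WWY}, together with its analogue for quivers of type $D$.

We work with the fixed loci of subtori in a transversal slice. Detecting
singularities on fixed loci of small corank is an idea of Brion \cite{Br1},
Carrell and Kuttler \cite{CK} and Dyer \cite{D}, and the covering argument in
Step 1 below is adapted from \cite{CK}. Bobi\'nski and Zwara \cite{BZ} have shown,
in the language of quivers, that the tangent spaces of our varieties are given by
rank conditions. We need only the easy inclusion in that result, which we prove.

\section{Preliminaries}
Put $n=p+q$ and view $K$ as the centralizer of an involution $\theta$ of $\C^n$.
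The $K$-orbits $\OO_\gamma$ on complete flags $V_\bullet$ are indexed by clans
\cite{MO,Y}, which we write without commas. We regard a clan as a partition of
$\{1,\dots,n\}$ into {\sl vertices}. A vertex is either a {\sl sign} (one
position, marked $+$ or $-$) or an {\sl arc} (two positions bearing the same
number). A set $S$ of vertices of $\gamma$ determines a pattern $\gamma|_S$. Up
to a constant depending on $p,q$, the dimension of $\OO_\gamma$ is the length
$\ell(\gamma)$: the sum of $j-i$ over the arcs $\{i<j\}$, less the number of
crossing pairs of arcs.

Let $r_i^\pm(\gamma)$ count the signs $\pm$ and the left ends of arcs in $[1,i]$.
For $i<j$ let $r_{ij}(\gamma)$ count the arcs with one end $\le i$ and the other
$>j$. On $\OO_\gamma$ these are the ranks of $1\pm\theta$ on $V_i$ and of
$\theta:V_i\to\C^n/V_j$. We write $r_Z$ for any one of them. By Wyser's theorem
\cite{Wy}, $\OO_\alpha\subset\overline\OO_\gamma$ (written $\alpha\le\gamma$) if
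and only if
\[ d_Z:=r_Z(\gamma)-r_Z(\alpha)\ge0\quad\text{for all }Z. \]
All comparisons of particular clans below are made with this criterion.

Fix $\alpha\le\gamma$. A pattern $\beta\ge\alpha|_S$ is {\sl allowed} if
substituting it for $\alpha|_S$ in $\alpha$ gives a clan $\le\gamma$. We speak in
the same way of simultaneous substitutions on disjoint sets. A {\sl move} on two
vertices $a,b$, where $\min a<\min b$, is one of the substitutions
\begin{gather*}
{\pm}{\mp}\to11,\qquad {\pm}11\to1{\pm}1,\qquad 11{\pm}\to1{\pm}1,\qquad
1212\to1221,\\
1122\to 1\pl\mi1,\ 1\mi\pl1,\ 1212,\ \text{or }1221.
\end{gather*}
It can change $r_k^\pm$ only for $\max a\le k<\min b$, and $r_{ij}$ only for
$\min a\le i<\min b$ and $\max a\le j<\max b$. The moves in the first line raise
no rank by more than $1$. For $1122$ the increments in these ranges are as
follows.
\begin{itemize}
\item The move to $1{\pm}{\mp}1$ raises each $r_k^\pm$ and each $r_{ij}$ by $1$,
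and fixes $r_k^\mp$.
\item The move to $1212$ raises each $r_k^+$ and $r_k^-$ by $1$. It raises
$r_{ij}$ by the number of the inequalities $i\ge\max a$, $j<\min b$ that hold.
\item The increments for $1221$ are the maxima of those for $1212$ and for either
one of $1{\pm}{\mp}1$.
\end{itemize}

Let $\Gamma=\Gamma(\alpha,\gamma)$ be the directed graph on the vertices of
$\alpha$ with an edge $e=ab$ from $a$ to $b$ whenever some move on $a,b$ is
allowed. The edge is {\sl double} ($m_e=2$) if the move $1122\to1221$ is allowed,
and {\sl single} ($m_e=1$) otherwise. We need two relations between edges.

Disjoint edges $e,f$ are {\sl exclusive} if no move on $e$ is allowed
simultaneously with a move on $f$. Edges with a common vertex are {\sl exclusive}
if no allowed pattern on their three vertices lies above both a move on $e$ and a
move on $f$. Two double edges with a common vertex are {\sl tied} if their three
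arcs carry a greatest allowed pattern, and the pattern of $\alpha$ and this
greatest pattern form one of the pairs
\begin{equation}\label{tied}
(112332,\ 123231),\qquad(122133,\ 123231),\qquad(112233,\ 123123).
\end{equation}

We next describe a slice, of the kind used in \cite{MS,WWY}. Choose a basis
$v_1,\dots,v_n$ in which $\theta v_i=\pm v_i$ for the signs of $\alpha$ and
$\theta v_i=v_j$ for its arcs $\{i,j\}$. The standard flag $F$ then lies in
$\OO_\alpha$. Let $N$ be the space of strictly lower triangular matrices
anticommuting with $\theta$, embedded in $G/B$ by $\xi\mapsto(1+\xi)F$. It is the
Hermitian orthogonal complement of $\mathfrak k+\mathfrak b$, so it is transverse
to $\OO_\alpha$ at $0$. Let $H\subset K$ be the torus of diagonal matrices that
are constant on each vertex $a$, with value $\epsilon_a$. Then
$N=\bigoplus N_{ab}$, where $N_{ab}$ has weight $\rho_{ab}=\epsilon_b-\epsilon_a$.
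The dimension of $N_{ab}$ is $2$ for the pattern $1122$, is $1$ for the other
pairs admitting a move, and is $0$ otherwise. The nonzero points of $N_{ab}$ lie
in the orbits given by the moves on $a,b$. For $1122$ the first three moves
occupy three lines, and $1221$ occupies their complement.

The torus $H$ contracts $N$ to $0$, so $K\times N\to G/B$ is smooth. Hence the
{\sl slice}
\[ X=X(\alpha,\gamma)=N\cap\overline\OO_\gamma \]
has dimension $\ell(\gamma)-\ell(\alpha)$, meets exactly the orbits $\OO_\beta$
with $\alpha\le\beta\le\gamma$, and has the same singularities as
$\overline\OO_\gamma$ up to a smooth factor. Since $\overline\OO_\gamma$ is normal
\cite{Br2}, $X$ is normal and irreducible (compare \cite[\S2]{WWY}). In particular
$\overline\OO_\alpha$ is a component of the singular locus if and only if $X$ is
singular and $X\setminus0$ is smooth.

For a set $\Sigma$ of pairs of vertices, let $H_\Sigma$ be the common kernel of
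their weights and $X_\Sigma$ its fixed locus in $X$. If $\Sigma$ consists of all
pairs in $S$ we write $X_S$. Thus $X_e=X\cap N_e$ is nonzero exactly when $e$ is
an edge, and then has dimension $m_e$. Let $E$ be the linear span of the $X_e$,
and let $\pi:N\to E$ be an equivariant linear projection. By the graded Nakayama
lemma, $\pi$ embeds every closed $H$-stable subscheme whose tangent space at $0$
lies in $E$. If $X$ is smooth then so are its fixed loci; each $X_e$ is then
linear, and $\pi:X\to E$ is an isomorphism.

\begin{lemma}\label{faces}
{\rm(a)} $X_\Sigma$ is the union of the products $\prod_S X(\alpha|_S,\beta_S)$,
where $S$ runs over the connected components of $\Sigma$ and the $\beta_S$ are
simultaneously allowed.

{\rm(b)} The map $\pi|_X$ is finite, and $X$ lies in the sum of those $N_{ab}$
whose weights are in the cone spanned by the weights of the edges.

{\rm(c)} If $\Sigma$ is the set of edges on a face of this cone, then linear
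projection retracts $X$ onto $X_\Sigma$, which is therefore irreducible.
\end{lemma}

\begin{proof}
The fixed space of $H_\Sigma$ in $N$ is the product of the spaces $N$ of the
patterns $\alpha|_S$. The clan of one of its points is obtained by substituting
the clans of the factors, and this gives (a). By Borel's fixed point theorem,
every nonzero closed $H$-stable subset of $X$ contains an $H$-stable curve, and
such a curve lies in some $X_e$. Hence $X\cap\pi^{-1}(0)=0$ and $\pi|_X$ is
finite. Every coordinate on $X$ is thus integral over $\C[E]$, which gives (b).
For (c), take limits under a cocharacter defining the face.
\end{proof}

We call $\Sigma$ itself a {\sl face} in case (c). Deleting a source or a sink of
$\Gamma$ leaves a face. By (a), $e$ and $f$ are exclusive exactly when no
component of $X_{e,f}$ meets both $X_e\setminus0$ and $X_f\setminus0$. If
$\Gamma$ has no triangles, this says that $X_{e,f}=X_e\cup X_f$.

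We also need equations. On $N$, the rank $r_{ij}$ is that of a southwest block of
$(1+\xi)^{-1}\theta(1+\xi)$, and $r_i^\pm$ is that of $(1\pm\theta)(1+\xi)$ on
$\langle v_1,\dots,v_i\rangle$. In either matrix take the Schur complement of a
maximal $H$-stable block invertible at $0$; the determinant of this block is
$H$-invariant, so constant. We get a polynomial matrix $M_Z(\xi)$ of rank
$r_Z(\xi)-r_Z(\alpha)$. Its columns and rows are weight bases of the kernel and
cokernel at $0$, so they are labelled by vertices. An entry in a column $a$ and a
row $b$ has weight $\rho_{ab}$, where we give a linear coordinate the weight of
the space on which it lives. A vertex can label two columns only if $Z=(i,j)$. In
that case the vertices labelling two columns are the arcs in $[1,i]$, those
labelling two rows are the arcs in $(j,n]$, and no vertex labels both a row and a
column.

Let $\tilde X\supset X$ be the subscheme of $N$ defined by the entries of the
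$M_Z$ with $d_Z=0$. As a set it is a union of intersections $N\cap\OO_\beta$. Its
equations are linear on each $N_{ab}$, so
\begin{equation}\label{tangent}
T_0X\subset T_0\tilde X=\bigoplus(\tilde X\cap N_{ab}).
\end{equation}
Call the pair $a,b$ {\sl exceptional} if $\tilde X\cap N_{ab}\ne X\cap N_{ab}$.

\begin{lemma}\label{exc}
If $a,c$ is exceptional, then its pattern is $1122$, and $d_Z\ge1$ for every rank
raised by its move to $1212$. Between $a$ and $c$ lies an arc of $\alpha$ or two
opposite signs. If $b,b'$ lie between $a$ and $c$, then any move on $a,b$, on
$b,c$ or on $b,b'$ that raises no rank by $2$ is allowed.
\end{lemma}

\begin{proof}
Some move on $a,c$ raises only ranks with $d_Z\ge1$ and yet is not allowed. It
must raise by $2$ a rank with $d_Z=1$. This gives the first assertion, and shows
that $d_{ij}=1$ for some $\max a\le i<j<\min c$. In any clan the number of arcs
and signs $\pm$ contained in $(i,j]$ is $j-r_j^\mp-r_i^\pm+r_{ij}$. Since
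$d_{ij}-d_i^\pm-d_j^\mp<0$, this number is larger for $\alpha$ than for $\gamma$,
so it is positive for both choices of sign. The last assertion holds because the
moves named there change only ranks raised by the move to $1212$ on $a,c$.
\end{proof}

\begin{lemma}\label{three}
{\rm(a)} For each pair in \eqref{tied}, $\pi$ identifies the slice with the zero
locus of a nondegenerate bilinear form on $\C^2\times\C^2$.

{\rm(b)} If $\alpha$ has three vertices and $X\setminus0$ is smooth, then either
$X$ is smooth or $(\alpha,\gamma)$ is one of the pairs \eqref{tied}.
\end{lemma}

\begin{proof}
(a) In each case $\Gamma$ has two double edges $e,f$, and $\dim X=3$. For the
first two pairs $N=N_e\oplus N_f$. For the third, $d_{14}=0$ and every move on
the two outer arcs raises $r_{14}$, so \eqref{tangent} gives $T_0X=N_e\oplus N_f$.
Thus $X$ is an irreducible bihomogeneous hypersurface containing both planes.
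Being normal, it is smooth at general points of both, so it has bidegree $(1,1)$.

(b) Call the vertices $a,b,c$ in order of their first positions. With at most one
edge, $X$ is linear. Otherwise let $e,f$ be the two extreme edges of the cone.
Then $X_e$ and $X_f$ are irreducible, hence linear. Moreover
$X\subset X_e\oplus X_f\oplus N'$, where $N'=N_{ac}$ if $\{e,f\}=\{ab,bc\}$ and
$N'=0$ otherwise.

Suppose that $X_f=\C\eta$ is a line. The fibre $L$ of $X\to X_f$ over $\eta$ is a
cone in $X_e\oplus N'$ of dimension at least $\dim X-1$. It lies in
$T_\eta X\cap(X_e\oplus N')$, which has dimension $\dim X-1$, so $L$ is linear.
Now $X$ is the closure of $\{(x,t\eta,tz):(x,z)\in L,\ t\ne0\}$, so $L$ projects
onto $X_e$. Hence for some linear map $\phi$ we have
$X=\{(x,t\eta,z):z-t\phi(x)\in L\cap N'\}$, which is smooth.

We may therefore assume that $e$ and $f$ are double. If they are not consecutive,
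we may assume by symmetry that they are $ab$ and $ac$. Then $b$ and $c$ are
nested, since otherwise the move to $1221$ on $a,c$ would lie above a move on
$b,c$, and $ac$ would not be extreme. So $\alpha=112332$. The two moves to $1221$
force $r_3^\pm(\gamma)=3$ and $r_{15}(\gamma)=1$. Thus either $\gamma=123231$, or
$\gamma=123321$ and $X=N$.

If $e$ and $f$ are consecutive then $\alpha=112233$, and $\gamma$ lies above
$122133$ and $112332$. So $\gamma$ begins with two left ends, finishes with two
right ends, and has $r_{13},r_{35}\ge1$. Apart from $123123$, and $123321$ for
which $X=N$, the possibilities are $123231$ and the following.
\[
\begin{array}{c|cccc|cc}
\gamma&123132&123213&122331&12{\pm}{\mp}12&123312&12{\pm}{\mp}21\\ \hline
\dim X&4&4&4&4&5&5\\
\text{zero}&d_{14}&d_{25}&d_3^+,d_3^-&d_{15},d_3^\mp&d_{15}&d_3^\mp
\end{array}
\]
The listed zeros give $\tilde X\cap N_{ac}=0$ in the first four columns and
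$\dim\tilde X\cap N_{ac}\le1$ in the last two, so $X$ is smooth by
\eqref{tangent}. Finally $123231$ does not occur, because by (a) it is singular
along $112332>\alpha$.
\end{proof}

\begin{lemma}\label{linear}
{\rm(a)} If $X\setminus0$ is smooth, then every $X_e$ is linear.

{\rm(b)} Suppose that every $X_e$ is linear, that $\Gamma$ has no triangles, and
that any two consecutive edges $ab,bc$ are exclusive or tied. Then
$T_0\tilde X=E$.
\end{lemma}

\begin{proof}
(a) If not, choose a nonlinear $X_{ac}$ with $\min c-\max a$ least. The pair
$a,c$ is exceptional. By the description of the increments for $1221$, $X_{ac}$
is the union of the lines of $1\pl\mi1$ and $1\mi\pl1$. Let $b$ be a vertex
between $a$ and $c$. Since $X_{\{a,b,c\}}\setminus0$ is smooth, the components of
$X_{\{a,b,c\}}$ meet only at $0$. We claim that one component contains both lines,
contrary to Lemma \ref{three}.

If $b$ is an arc, then $X_{ab}$ is a plane, by Lemma \ref{exc} and minimality.
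The slices of both allowed patterns $1{\pm}22{\mp}1$ meet this plane outside $0$.
If $b$ is a sign, say $+$, then $1\pl\pl\mi1$ and $1\mi\pl\pl1$ are allowed. So
is $1\pl\mi\pl1$, since each of its increments is at most one of theirs. It
shares the lower bound $1\pl122$ with the first and $112\pl2$ with the second.
This proves the claim.

(b) We must show that no pair $a,c$ is exceptional. Suppose one is, and apply
Lemma \ref{exc}. Two opposite signs between $a$ and $c$ would form a triangle
with $a$. So there is an arc $b$ between them, and $ab,bc$ are double. The
pattern $121323$ on $a,b,c$ lies above moves on both edges. Its increments exceed
the maxima of those of $122133$ and $112332$ only at the entry $r_{24}$ of the
pattern, where the increment is $1$. The corresponding ranks of the full clan are
raised by the move to $1212$ on $a,c$. Hence $121323$ is allowed and the edges
are not exclusive. If $123123$ is allowed, then for the same reason so is
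$123132$, which differs from it only in having $r_{25}=1$. So the edges are not
tied either.
\end{proof}

\section{Main result}
A {\sl square} is a $4$-cycle in $\Gamma$ whose edges $e,f,g,h$ satisfy
$\rho_e+\rho_f=\rho_g+\rho_h$. We call $e,f$ {\sl opposite}, and likewise $g,h$;
the other four pairs are {\sl neighbours}. Either the square has two sources and
two sinks, and opposite edges are disjoint; or it is a {\sl diamond}, made of two
paths $s\to u\to t$ and $s\to u'\to t$, and opposite edges are consecutive. From
now on we ignore isolated vertices of $\Gamma$.

\begin{result}
Let $\alpha\le\gamma$. Then $\overline\OO_\alpha$ is an irreducible component of
the singular locus of $\overline\OO_\gamma$ if and only if
$\Gamma(\alpha,\gamma)$ is a complete bipartite graph with parts $U$ and $W$,
each vertex of $W$ is a source or a sink, and one of the following holds.
\begin{enumerate}
\item[(I)] $k=|U|\ge2$ and $|W|\ge2$. Unless $k=2$, all edges point the same way
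between $U$ and $W$. The edges at each $w\in W$ are all single $(m_w=1)$ or
pairwise tied $(m_w=2)$. Opposite edges are exclusive. Finally
$\ell(\gamma)-\ell(\alpha)=k+l-1$, where $l=\sum m_w$.
\item[(II)] $k=|U|\ge1$ and $l=|W|\ge2$. Unless $k=1$, all edges point the same
way between $U$ and $W$. Edges with a common vertex are tied, and opposite edges
are exclusive. Finally $\ell(\gamma)-\ell(\alpha)=k+l$.
\item[(III)] $|U|\ge2$, and $W$ consists of a source $s$ and a sink $t$. The two
edges at each $u\in U$ are single and exclusive $(m_u=1)$, or tied $(m_u=2)$.
Finally $\ell(\gamma)-\ell(\alpha)=2l-1$, where $l=\sum m_u$.
\end{enumerate}
The slice $X(\alpha,\gamma)$ is then the affine cone over, respectively, the
Segre variety $\PP^{k-1}\times\PP^{l-1}$, the Segre variety
$\PP^1\times\PP^{k-1}\times\PP^{l-1}$, or a smooth quadric in $\PP^{2l-1}$.
\end{result}

\begin{proof}
In Steps 1--3 we assume that $X$ is singular and $X\setminus0$ is smooth, and
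derive one of (I)--(III). In Steps 4 and 5 we show that these conditions make $X$
the stated cone, which has an isolated singularity.

\smallskip
{\sl Step 1: tangent spaces along the edges.} Every $X_\Sigma$ is smooth away
from $0$, so its components meet only at $0$. Every $X_e$ is linear by Lemma
\ref{linear}. Call distinct edges $e,f$ {\sl linked} if they are not exclusive,
that is, if $X_e$ and $X_f$ lie in one component of $X_{e,f}$. By Lemmas
\ref{faces} and \ref{three} this component is either smooth, in which case we
call $e,f$ {\sl free}, or a quadric cone in $X_e\oplus X_f$. In the second case
we call $e,f$ tied for now. This will agree with the definition, because $\Gamma$
will turn out to have no triangles, so that $X_{e,f}$ has no other component. Thus
a pair has one of three {\sl types}: free, tied or exclusive. Edges on a
two-dimensional face are linked. Linked edges are free if they are disjoint, or
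if their component contains a third edge.

Put $\mu(e,f)=m_f$ if $e=f$ or the pair is free, $\mu(e,f)=1$ if it is tied, and
$\mu(e,f)=0$ if it is exclusive. Let $0\ne\xi\in X_e$. Each weight space of $H_e$
in $T_\xi X$ is tangent to the fixed locus defined by $e$ and one further pair of
vertices. So $T_\xi X$ has the weights $\rho_f|_{H_e}$, each edge $f$ contributing
multiplicity $\mu(e,f)$. In particular
\begin{equation}\label{dim}
\dim X=\sum_f\mu(e,f)\quad\text{for every edge }e.
\end{equation}
If $e,g$ are linked, the character of $H_{e,g}$ on the tangent space is constant
along their component with $0$ removed. Hence
\begin{equation}\label{class}
\sum_{f\in C}\mu(e,f)=\sum_{f\in C}\mu(g,f)
\end{equation}
for each class $C$ of edges whose weights are congruent modulo $\rho_e,\rho_g$.
So if $g$ is free with all of $C$ then so is $e$; and if $C=\{f\}$ then the pairs
$e,f$ and $g,f$ have the same type.

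{\it No edge is free with all the others.} Otherwise \eqref{dim} gives
$\dim X=\dim E$ and shows that all pairs are free. Then $\pi$ embeds each of the
smooth components above, so it is \'etale at every point of every
$X_e\setminus0$. The ramification locus of $\pi$ on $X\setminus0$ is $H$-stable
and contains no such point, so it is empty. Thus $X\setminus0\to E\setminus0$ is
a connected finite covering. As $\dim E\ge2$, it is an isomorphism. So $\pi|_X$
is finite and birational, and $X\cong E$, a contradiction.

{\it Any two edges are joined by a chain of links.} Choose cocharacters
$\phi,\psi$ such that $\psi$ is positive on all edges and the ratios
$\phi(\rho_e)/\psi(\rho_e)$ are distinct. Let $e$ have the least ratio $\kappa$
among the edges joined to it by chains. Then $\lambda=\phi-\kappa\psi$ has
nonnegative weights on $T_\xi X$ for $0\ne\xi\in X_e$. By \cite{BB}, an open
subset of $X$ has limits under $\lambda$. So $\lambda$ is nonnegative on every
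edge, and $e$ has the least ratio of all. This determines $e$.

\smallskip
{\sl Step 2: four vertices.} Call a square {\sl special} if it is the whole graph
of a singular component of its fixed locus. Its neighbours are then linked, since
they form faces of that component, and no chord is linked to any of its edges.

{\sc Claim A.} {\it Suppose that three edges are connected by links among
themselves and are not pairwise free. Then they are pairwise tied and have a
common vertex, or they lie in a special square. In either case they form a
connected graph on four vertices. Every special square is of one of two kinds.
\begin{enumerate}
\item[(Q)] It is a diamond, neighbours are free, one opposite pair is tied, and
the other is tied or consists of two exclusive single edges.
\item[(S)] Opposite edges are exclusive. The square splits into two pairs of
neighbours, each of which is tied or consists of two single edges. If all four
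edges are double, complementary pairs of neighbours have the same type.
\end{enumerate}}

The three edges lie in one component $Y$ of their fixed locus, and $Y$ is
singular. A product of two slices of positive dimension cannot have an isolated
singularity, and a singular slice in Lemma \ref{three} has only two edges. So $Y$
is a slice for a pattern with four vertices, and its graph is connected. We apply
Step 1 to $Y$, numbering the vertices $1,2,3,4$ by their first positions.

If the graph is a tree, each pair of edges is a face, and the third edge is alone
in its class. So all three pairs have the same type. They must be tied, and the
tree is a star. If the graph is a triangle with a pendant edge $f$, the triangle
is a face, and $f$ has the same type with all three of its edges. As $f$ is linked
to one of them and disjoint from one of them, it is free with all, which Step 1
forbids.

So the graph contains a $4$-cycle. If it is not just a square, we again find an
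edge free with all the others.

Suppose first that $12,23,34$ are edges. The edges within $\{1,2,3\}$ form a face,
as do those within $\{2,3,4\}$, and so does $\{12,34\}$. If $14$ is absent, then
$13$ and $24$ are present and $23$ is free with all edges. If $14$ is present, it
is linked to some edge $g$.
\begin{itemize}
\item If $g$ is $13$ or $34$, then $12$ is alone in its class modulo $14,g$, and
so $14$ is linked to $12$. Symmetrically, if $g$ is $24$ or $12$, then $14$ is
linked to $34$.
\item If $g=23$, the class of $12$ is either $\{12\}$, or $\{12,13\}$ with $23$
free with both. Again $14$ is linked to $12$.
\end{itemize}
So $14$ is linked to both $12$ and $34$. Since these two are free, $14$ is free
with both. Modulo $14,12$ the class of $23$ is either $\{23\}$, or $\{13,23\}$
with $12$ free with both. Hence $14$ is free with the disjoint edge $23$, and
with $13$ if present. The case of $24$ is symmetric.

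Otherwise there are five edges, and the missing one is $12$, $34$ or $23$. If $12$
is missing, the triangles $134$ and $234$ are faces and $34$ is free with all
edges. The case of $34$ is symmetric. If $23$ is missing, we may assume by
symmetry that $14$ is linked to $12$. Modulo $14,12$ each of $13$ and $34$ is
alone in its class, and each lies on a face with $12$. So $14$ is linked to both,
and the triangle $134$ is pairwise free. Repeating the argument with $13$ in place
of $12$ shows that $14$ is free with all edges.

Thus the graph is a square, with opposite pairs $e,f$ and $g,h$. Put
$c=\sum m_{e'}-\dim Y>0$, the sum being over its four edges.

Suppose that $e,f$ are linked. Then $g$ has the same type with $e$ as with $f$,
and so does $h$. In a diamond, each of $g,h$ is disjoint from one of $e,f$, so
all neighbours are free. Then \eqref{dim} shows that $e,f$ are tied, that $c=1$,
and that $m_h-\mu(g,h)=m_g-\mu(h,g)=1$. This is (Q). In the other kind of square
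$e,f$ are free, so one of $g,h$, say $g$, is tied to both. Then \eqref{dim} for
$g$ gives $c\ge2$, and \eqref{dim} for $e$ shows that $h$ too is tied to both and
that $\dim Y=6$. By Lemma \ref{faces} we get $Y=Y_{e,g}\times Y_{f,h}$, whose
singularity is not isolated.

So suppose that both opposite pairs are exclusive. Then \eqref{class} gives
$\mu(e,g)=\mu(h,f)$, together with the relations obtained by relabelling. If
there are edges of both multiplicities, label them so that $g$ is double and $f$
is single. Then $\mu(e,g)=1$, so $e,g$ are tied. Also $\mu(h,e)=\mu(f,g)=2$ and
$\mu(e,h)=\mu(g,f)=1$, so $h$ is single. If all edges are double, complementary
pairs have the same type, and we need only exclude the case that all neighbours
are free. In that case $\pi(Y)$ is the cone over an irreducible fivefold in
$\PP^7$. It meets the three-dimensional space $\PP(X_e\oplus X_f)$ in two disjoint
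lines. But an irreducible projective variety meets a linear space of codimension
less than its dimension in a connected set \cite{FH}. This proves Claim A.

{\sc Claim B.} {\it Let $v_1v_2v_3v_4$ be a special square, and let $j$ be another
edge linked to one of its edges. Then, after cyclic renumbering, $j$ joins $v_1$
to a vertex $v$ outside the square, and $vv_1v_2v_3$ and $vv_1v_4v_3$ are special
squares.}

Let $L$ be the set of edges of the square that are linked to $j$. Call a pair of
edges of the square {\sl active} if it is an opposite pair inside $L$, or a pair
of neighbours with exactly one member in $L$. There are at least two active
pairs, and Claim A applies to each of them together with $j$. Since $j$ is not a
chord, it joins a vertex $v_1$ to an outside vertex $v$, and every active pair is
a path of length two containing $v_1$.

Suppose that the two edges at $v_1$ were active. They would be tied to $j$, so
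they would be an opposite pair in a diamond. If the other two edges were in $L$,
they would be an active pair missing $v_1$. If one of them were not, it would
form a disjoint active pair with an edge at $v_1$. Both are impossible. So the
active pairs are the paths $v_1v_2v_3$ and $v_1v_4v_3$, and Claim A gives Claim B.

\smallskip
{\sl Step 3: the whole graph.} If there is no special square, then Claim A and
Step 1 show that all pairs of edges are linked. Some pair is tied, so all are,
and $\Gamma$ is a star. With \eqref{dim} this is (II) for $k=1$.

Otherwise choose a maximal complete bipartite subgraph, with parts $U,W$ of size
at least two, all of whose $4$-cycles are special squares. We claim that it is all
of $\Gamma$. If not, some other edge $j$ is linked to one of its edges, say the
one joining $u$ and $w$. By Claim B, each of its squares through this edge
contains exactly one end of $j$.

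Suppose that $j$ joins two vertices of the same part, say $u',u''\in U$. Both
differ from $u$. By Claim B, $u''u'wu$ and $u'u''wu$ are special squares. As a
chord of the special square $u'wu''w'$, for $w'\ne w$ in $W$, the edge $j$ is not
linked to the edges joining $w$ to $u'$ and to $u''$. So it is opposite to both,
hence consecutive with both. This makes $u'u''w$ a directed cycle, which is
impossible.

So, exchanging the parts if necessary, $j$ joins some $u_1\in U$ to a new vertex
$v$. Either $u=u_1$ or $U=\{u,u_1\}$. Claim B shows that $u_1w'u'v$ is special for
all $u'\in U\setminus\{u_1\}$ and all $w'\in W$. If $u''$ is a third vertex of
$U$, the edge joining $u''$ to $v$ is linked to an edge of $u_1w'u'v$, because
$u_1w'u''v$ is special. By Claim B again, $u''vu'w'$ is special. Thus $v$ can be
added to $W$, contrary to maximality.

Put $\sigma(u,w)=\pm1$ according to the direction of the edge. Since every
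$4$-cycle is a square, $\sigma$ is the sum of a function of $u$ and a function of
$w$. As it takes at most two values, one of these functions is constant. We name
the parts so that $\sigma$ depends only on $w$.

Suppose first that all edges point the same way. All squares are then of kind
(S). By Claim A, if two edges at a vertex are tied, then all edges at that vertex
are pairwise tied. If this happens at a vertex of $U$ and at a vertex of $W$, then
all neighbours are tied in every square through both. It then happens at every
vertex, and we have (II). If not, name the parts so that it happens at no vertex
of $U$, and we have (I). In both cases \eqref{dim} gives the length.

Now suppose that $W$ contains a source $s$ and a sink $t$. For $u\ne u'$ the
disjoint edges $su$ and $u't$ are neighbours, so they are linked. We use this
repeatedly.

Let $|W|\ge3$, and assume by symmetry that there is a second source $s'$. Then
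$|U|=2$, since otherwise an edge $u''t$ would be linked to the square $sus'u'$
without meeting it. No two edges at a vertex $u\in U$ are tied. Indeed, for each
$w\in W$, the edge joining $u'$ to $w$ is linked to all edges at $u$ of the other
direction. So any two edges at $u$ have one member linked to an edge disjoint
from both, and Claim A applies. Hence all squares are of kind (S), and we have
(I).

Finally let $W=\{s,t\}$. If $|U|=2$, the square gives (I) or (III) according as it
is of kind (S) or (Q). If $|U|\ge3$, then $su,su'$ are not tied, because $u''t$ is
linked to them and disjoint from them. The same holds at $t$. So every square is
of kind (Q) or has only single edges, and we have (III). Again \eqref{dim} gives
the lengths.

\smallskip
{\sl Step 4: the Segre cones.} Conversely, assume one of (I)--(III). The weights
of the edges lie on a sphere in an affine hyperplane missing $0$. So each edge is
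a face and each $X_e$ is linear. By Lemma \ref{linear}(b), $\pi$ embeds $X$ in
$E$, and we identify $X$ with its image.

Assume (I) or (II), and fix $u_1\in U$ and $w_1\in W$. Let $E_w$ be the sum of the
$X_e$ over the edges $e$ at $w$. Two tied edges at $w$ form a face, so $X$ projects
onto their quadric cone. Applying this to the pairs involving $u_1$, we can write
$E_w=\C^U\otimes C_w$ in such a way that the $E_w$-component of every point of $X$
is a pure tensor $x_w\otimes y_w$. Here $\dim C_w$ is the multiplicity of the
edges at $w$. For single edges there is nothing to check.

For $u\ne u_1$ and $w\ne w_1$ the square $u_1w_1uw$ is a face. Consider the points
of this face with nonzero components in both $E_{w_1}$ and $E_w$. Recording the
ratios of the $u$- and $u_1$-coordinates of $x_{w_1}$ and of $x_w$ gives an
irreducible subset $D$ of $\PP^1\times\PP^1$. It is closed, because $H$ scales
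$E_{w_1}$ and $E_w$ independently. It meets the open torus, and it is stable under
the factor $\epsilon_u$ of $H$, which acts on each $\PP^1$ with weight $\pm1$. It
is not everything, because opposite edges are exclusive. So $D$ is the closure of
one orbit: the two ratios are proportional if $w$ and $w_1$ have the same
direction, and inversely proportional if not. The second case occurs only for
$k=2$.

After rescaling coordinates, and interchanging the two coordinates of $x_w$ in the
second case, all the $x_w$ are therefore proportional. So $X$ consists of pure
tensors in $\C^U\otimes\bigoplus C_w$. In case (I) this suffices, as the
dimensions agree. In case (II) the ties at $u_1$ show in the same way that the
second factor is a pure tensor in $\bigoplus C_w\cong\C^W\otimes\C^2$, and again
the dimensions agree.

\smallskip
{\sl Step 5: the quadric cone.} Assume (III). By Lemma \ref{faces} we may replace
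$\alpha$ by its pattern on $U\cup W$. Now $X$ is a hypersurface $\Phi=0$ in
$E=\bigoplus E_u$, where $E_u=X_{su}\oplus X_{ut}$. Its intersection with $E_u$ is
the zero locus of a nondegenerate bilinear form $q_u$. As $|U|\ge2$, it follows
that $\Phi$ has weight $r\rho_{st}$ for some $r\ge1$, and restricts on each $E_u$
to a nonzero multiple of $q_u^r$. If $r=1$, then $\Phi$ is the sum of these
restrictions and we are done. Suppose that $r\ge2$.

Since $T_0\tilde X=E$, we can use some of the equations of $\tilde X$ to eliminate
the coordinates outside $E$. The others become multiples of $\Phi$ whose weights
are roots. They must vanish, because a nonzero multiple of $\Phi$ has degree at
least $2$ in the edges at $s$. So $\pi$ identifies $\tilde X$ with $E$.

A general point of $E_u\subset\tilde X$ is not in $X$. So some minor $\Delta$ of
size $d_Z+1$ of some $M_Z$ is nonzero there. Its weight involves only $s,u,t$, and
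on $\tilde X$ it is divisible by $\Phi$. Hence it uses two columns labelled $s$
and two rows labelled $t$, and $Z=(i,j)$ with $\max s\le i<j<\min t$. Any further
rows and columns would all be labelled $u$, so there are none. Thus $d_Z=1$, and
$\Delta$ is a nonzero scalar multiple of $\Phi$. The other $2\times2$ minors of
$M_Z$ vanish on $X$ and have degree less than $2$ at $s$ or at $t$, so they vanish
on $\tilde X$. Therefore all entries in the columns $s$ or the rows $t$, other than
those of $\Delta$, vanish on $\tilde X$.

Let $u'\in U$ be the vertex containing the position $j$. If it had a position
$>j$, every move on $su'$ would raise $r_{ij}$. If it had a position $\le i$,
every move on $u't$ would do so. Either would contradict the vanishing just
proved, so $u'\subset(i,j]$.

Now $E_{u'}\subset\tilde X$ is the slice of some pattern $\beta$ on $s,u',t$, and
$\Delta$ is not identically zero on it. So $\beta$ joins both positions of $s$ to
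those of $t$. If $u'$ is a sign, this gives
$\dim E_{u'}\ge\ell(12{\pm}12)-\ell(11{\pm}22)=3$, whereas $\dim E_{u'}=2$. If $u'$
is an arc, then $\dim E_{u'}\le4$ forces $\beta=12{\pm}{\mp}12$ and $m_{u'}=2$.
The edges at $u'$ are then tied, so $123123\le\beta$. This is false, because
$r_3^\mp(\beta)=2$. Hence $r=1$.
\end{proof}

\begin{corollary}\label{rs}
For $\alpha\le\gamma$ the following are equivalent.
\begin{enumerate}
\item[(a)] $\overline\OO_\gamma$ is smooth along $\OO_\alpha$.
\item[(b)] $\overline\OO_\gamma$ is rationally smooth along $\OO_\alpha$.
\item[(c)] For all $\beta$ with $\alpha\le\beta\le\gamma$, the multiplicities
$m_e$ of the edges of $\Gamma(\beta,\gamma)$ sum to $\ell(\gamma)-\ell(\beta)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Clearly (a) implies (b). It implies (c) because a smooth slice is isomorphic to
its space $E$. If (a) fails, some $\beta\ge\alpha$ indexes a component of the
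singular locus. Then (c) fails at $\beta$, where the sum is $kl$, $2kl$ or $2l$.
The cone over a smooth projective variety is rationally smooth only if that
variety has the Betti numbers of a projective space, and none of the varieties in
the theorem does. As the rationally singular locus is closed, (b) fails too.
\end{proof}

The equivalence of (a) and (b) is the conjecture of Woo, Wyser and Yong. Condition
(c) is an analogue of the Carrell--Peterson criterion \cite{C}, and it is not
enough to test it at $\beta=\alpha$. For example, let $\gamma=12343412$. The clans
below it are those with $r_{17}=0$ and $r_{35}\le2$. For $\alpha=12133424$ both
numbers in (c) equal $6$. But on the arcs numbered $1,3,4$, the patterns $123132$
and $123213$ are both allowed and have no allowed upper bound. So a fixed locus in
$X$ is reducible, and $X$ is singular.

\begin{corollary}
Let $\Omega$ be an orbit closure in a complex representation space of a Dynkin
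quiver of type $D$. Then the singular and rationally singular loci of $\Omega$
coincide. At a general point of each component of the singular locus, $\Omega$ is
smoothly equivalent to one of the cones in the theorem.
\end{corollary}

\begin{proof}
By \cite[Theorem 1.1]{KR}, the product of $\Omega$ with some smooth variety is open
in the closure of an orbit of a parabolic subgroup on $K\backslash G$, for
suitable $p,q$. This is a $B$-orbit closure, and it has the same preimage in $G$ as
some $\overline\OO_\gamma$.
\end{proof}

All the cones in the theorem occur. For $k,l\ge2$, the pair
\[ \alpha=\pl^k\mi^l,\qquad\gamma=1\pl^{k-1}\mi^{l-1}1 \]
satisfies (I), and the pair $\alpha=\pl\mi^l\pl$, $\gamma=12\mi^{l-2}12$ satisfies
(III). For (II), let $\alpha$ consist of $k$ nested arcs followed by $l$ nested
arcs, so that $n=2k+2l$ and $N\cong\C^2\otimes\operatorname{Hom}(\C^k,\C^l)$. Let
$\gamma$ have the arcs
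\[ \{1,n\},\quad\{k+1,2k+l\},\quad\{i,2k+2-i\}\ \ (2\le i\le k),\quad
\{2k+j,n-j\}\ \ (1\le j<l). \]
Within each of four consecutive blocks of sizes $k,k,l,l$, the positions of the
mates decrease. So $\overline\OO_\gamma$ is pulled back from the corresponding
partial flag variety, and $X$ is stable under $GL_k\times GL_l$. The move to $1221$
on the two outermost arcs of $\alpha$ gives the same orbit of partial flags as
$\gamma$, so it is allowed. Hence $X$ contains all pure tensors, and it contains
nothing else because $\ell(\gamma)-\ell(\alpha)=k+l$. For instance, the slice of
$12324341$ at $12213443$ is the cone over $\PP^1\times\PP^1\times\PP^1$.

The pairs $(GL_n,O_n)$ and $(GL_{2n},Sp_{2n})$ in \cite[Problem 9.14]{WY} are not
covered by our argument, which relies on the weights of the slice being roots of
type $A$. It would be interesting to carry out Step 2 for the root systems that
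arise there.

\end{document}
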